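\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Sel}{\mathbb{S}}
\newcommand{\Ins}{\mathbb{I}}
\newcommand{\OI}{\mathsf{OI}}
\newcommand{\NI}{\mathsf{NI}}
\newcommand{\LH}{\mathsf{LH}}

\title{A simulation argument bounds local hedging in Pandora's box problems with nonobligatory inspection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Pandora's box problems in which a decision maker has to buy one item, or a feasible set of items, at unknown prices. She can pay to learn an item's price first, but she is not obliged to. \citet{SD} proved that \emph{local hedging}, which decides at random which items may be inspected, carries approximation guarantees over from the obligatory inspection problem. The loss is an instance-dependent factor of at most $4/3$.

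We give a short proof of this theorem. The hedged decision maker imitates an arbitrary policy, making up the prices of the items she may not inspect, and one inequality per item compares the two costs. The factor is the same and the hypothesis is weaker: any approximation algorithm for obligatory inspection can be used, whereas the original theorem needs a guarantee against a surrogate-cost benchmark. The surrogate-cost form of the theorem follows from the same inequalities in a few more lines.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

The \emph{Pandora's box} problem of \citet{W} asks how a decision maker (henceforth, DM) should shop among $N$ items when finding out a price costs money. Under \emph{obligatory inspection}, she can buy only items whose prices she has paid to see. An index policy is then optimal for selecting one item, and \citet{S} gives approximation algorithms for selecting a set of items under many combinatorial constraints. Under \emph{nonobligatory inspection} \citep{GMS,D}, she can also buy an item unseen. Index policies are no longer optimal, and even single-item selection is NP-hard \citep{FLL}.

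\citet{SD} connect the two problems, for cost minimization, through \emph{local hedging}. Before the search begins, a coin flip labels each item as obligatory-inspection or non-inspection. The DM then runs an obligatory inspection policy, treating each non-inspection item as if its price were its mean. Their main theorem gives explicit coin biases for which this loses a factor $\alpha \le \frac43$ determined by the items. Local hedging is thus an $\alpha$-approximation for single-item selection. For combinatorial selection it is an $\alpha\beta$-approximation, provided the underlying policy is within a factor $\beta$ of a lower bound called the surrogate cost.

In this paper, we prove that guarantee by a direct simulation (Theorem~\ref{thm:main}). One argument covers single-item and combinatorial selection, and it needs the underlying policy only to be within a factor $\beta$ of the optimal obligatory inspection policy.

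\subsection{Key ideas}

The original proof has four steps.
\begin{enumerate}
\item Solve the problem with one item and an outside option, and encode the solution in a surrogate price.
\item Bound the optimal cost from below by surrogate prices, using a submartingale.
\item Show that hedging is a ``local approximation'' for one item, by estimating slopes of its cost curve.
\item Pass from one item to many, by replacing surrogate prices one at a time.
\end{enumerate}
Our proof of the approximation guarantee uses none of these steps. It starts from the observation that a DM who is bound by the labels can still reproduce the choices of \emph{any} policy. If the policy wants to see a price that she may not inspect, she shows it an independent sample. If it wants to buy unseen an item that she must inspect, she inspects the item and buys it anyway.

The selected set then has the right distribution, so the combinatorial structure drops out. What remains is to compare the money spent on a single item, say with mean price $\mu$, inspection cost $c$, and reservation price $u$. The imitation can overpay in two ways.
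\begin{itemize}
\item The policy buys the item unseen, for $\mu$ on average, and the imitation pays $\mu + c$.
\item The policy buys the item after inspection and the imitation pays $\mu$. Counting inspection costs, such purchases cost the policy at least $u$ on average.
\end{itemize}
The bias of the coin balances these two losses, and the inequality $t + 1/t \ge 2$ gives the constant $\frac43$.

\citet{SD} also state their theorems in a refined form, which compares local hedging with a surrogate cost and allows any coin biases that give a local approximation. Section~\ref{sec:surrogate} proves this form too. There we keep step~4, while the inequalities already in hand replace steps~1--3.

\subsection{Related Literature}

The closest work is \citet{SD}. The policy, the formulas for the biases and for $\alpha$, and the definitions in Section~\ref{sec:surrogate} are theirs, as is the replacement argument in Theorem~\ref{thm:local}. Our inequalities \eqref{eq:H1} and \eqref{eq:H2} are the two conditions at which their slope calculation arrives. We show that these conditions bound the cost of a simulation directly.

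Lemma~\ref{lem:item} is the cost version of the amortization lemma of \citet[Section~2.2]{BK}, which extends that of \citet{KWW}; we include its three-line proof. \citet[Appendix~B]{SD} use this amortization for a second derivation of their single-item lower bound, comparing surrogate prices after taking their minimum. Comparing them \emph{before} taking the minimum gives the combinatorial bound at once (Theorem~\ref{thm:lower}).

Policies that fix labels in advance were analyzed for single-item reward maximization by \citet{GMS} and \citet{BK}. For two items, the latter split the optimal value according to whether the selected item was inspected, and then randomize over labels. We make a similar split for each item. Running an adaptive policy on made-up samples is a standard device in the study of adaptivity gaps \citep{GNS,BSZ}.

Among later works, \citet{CCHS} extend the surrogate lower bound and local approximation to items described by acyclic Markov decision processes, under constraints that admit greedy-style algorithms. They prove the lower bound by a recursive amortization, and our proof of Theorem~\ref{thm:lower} can be read as an explicit amortization for the present model. \citet{CCD} and \citet{BHL} obtain guarantees for selecting several items in the reward maximization setting. We are not aware of an earlier proof of the $\frac43$ bound by simulation, or of one that applies to every obligatory inspection approximation algorithm.

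\subsection{Organization}

Section~\ref{sec:model} sets up the model. Section~\ref{sec:lower} bounds what a policy spends on one item, and Section~\ref{sec:hedging} uses that bound to prove the main theorem. Section~\ref{sec:surrogate} derives the surrogate-cost form. Section~\ref{sec:conclusion} discusses what else the proof shows.

\section{Model}\label{sec:model}

\paragraph{Nonobligatory inspection}
Each item $n \in [N] = \{1,\dots,N\}$ has an inspection cost $c_n \ge 0$ and a hidden price $X_n \ge 0$ with known distribution and finite mean $\mu_n$. The prices are independent. We fix a nonempty family $\mathcal F \subseteq 2^{[N]}$ of feasible sets and a terminal cost $h : \mathcal F \to \mathbb R_{\ge 0}$. \emph{Single-item selection} is the case where $\mathcal F$ consists of the singletons and $h = 0$.

A policy inspects items adaptively, possibly using private randomness, and then selects a set $\mathcal S \in \mathcal F$. Only inspection reveals information, so nothing is lost by leaving all selections to the end. Let $\Ins_n$ and $\Sel_n$ indicate whether item $n$ is inspected and selected. The total cost is
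\begin{equation}\label{eq:TC}\tag{TC}
C = \sum_{n \in [N]} (\Sel_n X_n + \Ins_n c_n) + h(\mathcal S).
\end{equation}
We write $C^\sigma$ for the cost of policy $\sigma$, and $\bar C^{\NI} = \inf_\sigma \E[C^\sigma]$ for the optimal expected cost.

Every policy has the following property:
\begin{equation}\label{eq:IND}\tag{IND}
\Ins_n \text{ and } \Sel_n(1-\Ins_n) \text{ are independent of } X_n.
\end{equation}
Indeed, fix the other prices and the private randomness. The run is then the same for all values of $X_n$ until item $n$ is inspected. So $X_n$ does not affect whether that happens, nor what is selected if it does not happen.

\paragraph{Obligatory inspection}
Here policies must satisfy $\Sel_n \le \Ins_n$, and we write $\bar C^{\OI}$ for the optimal expected cost. We call $\pi$ a \emph{$\beta$-approximation for obligatory inspection} if it gives such a policy with $\E[C^\pi] \le \beta \bar C^{\OI}$ for all price distributions and inspection costs.

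\begin{remark}[Notational conventions]
We drop the index $n$ while a single item is under discussion. Approximation factors are always at least $1$.
\end{remark}

\section{A lower bound on the cost of one item}\label{sec:lower}

An item's \emph{reservation price} $u$ is the largest solution of
\begin{equation}\label{eq:RP}\tag{RP}
\E[(u - X)^+] = c.
\end{equation}
Because $X \ge 0$, we have $0 \le c \le u$. The item's \emph{surrogate price} is
\[
W = \max\{X, u\} = X + (u-X)^+ .
\]
Given a policy, we describe its treatment of the item by three numbers:
\[
k = \E[\Sel X + \Ins c], \qquad q = \E[\Sel\,\Ins], \qquad g = \E[\Sel(1-\Ins)].
\]
These are the expected amount spent on the item, the probability of buying it after inspection, and the probability of buying it unseen.

\begin{lemma}[Cost of one item; \citealp{BK}]\label{lem:item}
For every policy and every item,
\[
k \;\ge\; \E[\Sel\,\Ins\, W] + \mu g \;\ge\; uq + \mu g.
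\]
\end{lemma}

\begin{proof}
By \eqref{eq:IND} and \eqref{eq:RP},
\[
\E[\Ins c] = \E[\Ins (u-X)^+] \ge \E[\Sel\,\Ins (u-X)^+]
\qquad\text{and}\qquad
\E[\Sel(1-\Ins)X] = \mu g.
\]
Adding these to $\E[\Sel\,\Ins X]$ gives the first inequality. The second holds because $W \ge u$.
\end{proof}

\section{Local hedging}\label{sec:hedging}

\subsection{The policy and its hedging probabilities}

For $L \subseteq [N]$, the \emph{committed instance} is the obligatory inspection instance that keeps the items in $L$ and replaces each $n \notin L$ by a \emph{stand-in} with deterministic price $\mu_n$ and inspection cost $0$. Let $\bar C^{\OI}_L$ be its optimal expected cost.

\begin{definition}[Local hedging; \citealp{SD}]\label{def:LH}
Given hedging probabilities $p_1,\dots,p_N$ and an obligatory inspection policy $\pi$, the policy $\LH[\pi]$ puts each item $n$ in $L$ independently with probability $p_n$, then runs $\pi$ on the committed instance. If $\pi$ selects a stand-in, the DM buys the corresponding real item unseen.
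\end{definition}

An item bought unseen costs its mean on average, by \eqref{eq:IND}. So, given $L$, the expected cost of $\LH[\pi]$ equals that of $\pi$ on the committed instance.

We use the hedging probability $p$ and factor $\alpha$ of \citet{SD}. If $u \ge \mu$, these are $p = 0$ and $\alpha = 1$. If $u < \mu$, they are
\begin{equation}\label{eq:HP}\tag{HP}
p = \frac{\mu-u}{D}, \qquad \alpha = \frac{\mu-u+c}{D}, \qquad\text{where } D = \mu - u + \frac{cu}{\mu}.
\end{equation}

\begin{lemma}[Balancing the two losses]\label{lem:balance}
These values satisfy $0 \le p \le 1 \le \alpha \le \frac43$ and
\begin{align}
(1-p)\mu &\le (\alpha - p)u, \label{eq:H1}\tag{H1}\\
\mu + pc &\le \alpha\mu. \label{eq:H2}\tag{H2}
\end{align}
\end{lemma}

\begin{proof}
The case $u \ge \mu$ is immediate. If $u < \mu$, then $0 < p \le 1$ and
\[
1 - p = \frac{cu}{\mu D}, \qquad \alpha - p = \frac cD, \qquad \alpha - 1 = \frac{pc}{\mu},
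\]
so \eqref{eq:H1} and \eqref{eq:H2} hold with equality. If $c = 0$, then $\alpha = 1$. Otherwise $0 < c \le u < \mu$, and
\[
\frac{1}{\alpha-1} = \frac{\mu}{c} + \frac{u}{\mu-u} \ge 1 + \frac{\mu-u}{u} + \frac{u}{\mu-u} \ge 3. \qedhere
\]
\end{proof}

\subsection{The simulation argument}

\begin{theorem}[Local hedging loses a factor of at most $\frac43$]\label{thm:main}
Use the hedging probabilities above, and let $\alpha_{\max} = \max_n \alpha_n \le \frac43$. For every $(\mathcal F, h)$,
\begin{equation}\label{eq:main}
\E\bigl[\bar C^{\OI}_L\bigr] \le \alpha_{\max}\, \bar C^{\NI}.
\end{equation}
Consequently, if $\pi$ is a $\beta$-approximation for obligatory inspection, then
\[
\E\bigl[C^{\LH[\pi]}\bigr] \le \alpha_{\max}\,\beta\, \bar C^{\NI}.
\]
\end{theorem}

\begin{proof}
Fix a nonobligatory inspection policy $\sigma$. For each $L$, define a policy $\sigma_L$ for the committed instance by running $\sigma$ as follows.
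\begin{itemize}
\item When $\sigma$ asks to inspect $n \in L$, inspect it and report its price.
\item When $\sigma$ asks to inspect $n \notin L$, report a private sample from the distribution of $X_n$.
\item When $\sigma$ selects $\mathcal S$, inspect the members of $\mathcal S$ not yet inspected, and select $\mathcal S$.
\end{itemize}
For $n \notin L$, the variable $X_n$ is not part of the committed instance, so in the analysis we may take it to be the private sample. The simulated run of $\sigma$ is then its run on the original instance, whatever $L$ is. In terms of the indicators of this run, $\sigma_L$ pays $h(\mathcal S)$ and, for each item $n$,
\[
\Sel_n X_n + \Ins_n c_n + \Sel_n(1-\Ins_n)c_n \quad\text{if } n \in L,
\qquad\qquad
\Sel_n \mu_n \quad\text{if } n \notin L.
\]
Let $k$, $q$, and $g$ describe $\sigma$'s treatment of one item. Averaged over $L$, the expected amount that $\sigma_L$ spends on this item is
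\begin{align*}
p(k + cg) + (1-p)\mu(q+g)
&= pk + (1-p)\mu\, q + (\mu + pc - p\mu)\, g \\
&\le pk + (\alpha - p)(uq + \mu g) && \text{by \eqref{eq:H1} and \eqref{eq:H2}}\\
&\le \alpha k && \text{by Lemma~\ref{lem:item}.}
\end{align*}
Summing over the items,
\begin{equation}\label{eq:itemwise}
\E\bigl[\bar C^{\OI}_L\bigr] \le \sum_{n} \alpha_n k_n + \E[h(\mathcal S)] \le \alpha_{\max}\, \E[C^\sigma].
\end{equation}
Taking the infimum over $\sigma$ proves \eqref{eq:main}. The last claim follows because, given $L$, the expected cost of $\LH[\pi]$ is at most $\beta \bar C^{\OI}_L$.
\end{proof}

The DM never has to carry out the simulation. It serves only to show that the committed instance has a cheap policy, on average over $L$.

\subsection{Single-item selection}

For single-item selection, the natural choice of $\pi$ is Weitzman's policy. We recall its classical analysis, with a proof in Appendix~\ref{app:proofs}.

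\begin{proposition}[\citealp{W,KWW}]\label{prop:W}
Weitzman's policy is optimal for single-item selection under obligatory inspection, and its expected cost is $\E[\min_n W_n]$.
\end{proposition}

Theorem~\ref{thm:main} therefore applies with $\beta = 1$, and local hedging is an $\alpha_{\max}$-approximation for single-item selection.

\section{Surrogate costs and local approximation}\label{sec:surrogate}

We now recover the refined statements of \citet{SD}. This section uses Lemmas~\ref{lem:item} and~\ref{lem:balance}, but not the simulation.

\begin{definition}[Surrogate costs]\label{def:surrogate}
Let $W^{\LH}_n$ be $W_n$ if $n \in L$ and $\mu_n$ otherwise; this is the surrogate price in the committed instance. Let
\[
W^{\NI}_n = \min\{W_n, b_n\}, \qquad\text{where } b_n \in [0,\infty] \text{ is chosen so that } \E[W^{\NI}_n] = \mu_n.
\]
For a price vector $w$, let $Z(w) = \min_{\mathcal S \in \mathcal F} \bigl(\sum_{n \in \mathcal S} w_n + h(\mathcal S)\bigr)$. The \emph{surrogate costs} $Z^{\OI}$, $Z^{\LH}$, and $Z^{\NI}$ are the values of $Z$ at $(W_n)_n$, $(W^{\LH}_n)_n$, and $(W^{\NI}_n)_n$.
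\end{definition}

The cap $b$ exists because $\E[\min\{W,b\}]$ rises continuously from $0$ to $\E[W] = \mu + c$. The resulting $W^{\NI}$ is the one that \citet{SD} define by cases. If $u \ge \mu$, it is the constant $\mu$. If $u < \mu$, then $b \ge \mu > u$, so the condition on $b$ reads $\E[(X-b)^+] = c$, which defines their backup price.

\subsection{Lower bound on the optimal cost}

\begin{theorem}[Surrogate lower bound]\label{thm:lower}
For every $(\mathcal F,h)$, we have $\bar C^{\NI} \ge \E[Z^{\NI}]$ and $\bar C^{\OI} \ge \E[Z^{\OI}]$.
\end{theorem}

\begin{proof}
Fix a policy and an item. We have $W \ge W^{\NI}$, and \eqref{eq:IND} gives $\mu g = \E[\Sel(1-\Ins)W^{\NI}]$. So Lemma~\ref{lem:item} yields $k \ge \E[\Sel W^{\NI}]$. Summing over the items,
\[
\E[C] \ge \E\Bigl[\sum_{n \in \mathcal S} W^{\NI}_n + h(\mathcal S)\Bigr] \ge \E[Z^{\NI}].
\]
Under obligatory inspection, Lemma~\ref{lem:item} says $k \ge \E[\Sel W]$, and the same summation applies.
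\end{proof}

The second bound is due to \citet{S}. It shows that a policy with $\E[C^\pi] \le \beta\,\E[Z^{\OI}]$ on all instances, as \citet{SD} require, satisfies the hypothesis of Theorem~\ref{thm:main}.

\subsection{Local approximation}

A hedging probability is a \emph{local $\alpha$-approximation} for an item if
\begin{equation}\label{eq:LA}\tag{LA}
\E[\min\{W^{\LH}, r\}] \le \E[\min\{\alpha W^{\NI}, r\}] \qquad\text{for all } r \in \mathbb R.
\end{equation}
It is then also a local approximation for every larger factor.

\begin{theorem}[Every item has a local $\frac43$-approximation]\label{thm:exists}
The values $p$ and $\alpha \le \frac43$ of Lemma~\ref{lem:balance} satisfy \eqref{eq:LA}.
\end{theorem}

\begin{proof}
If $r \ge \alpha b$, the right side of \eqref{eq:LA} is $\alpha\mu$. The left side is at most $\E[W^{\LH}] = \mu + pc$, so \eqref{eq:H2} applies. If $r < \alpha b$, the right side is $\E[\min\{\alpha W, r\}]$. By concavity, the left side is at most $\E[\min\{pW + (1-p)\mu, r\}]$, and $pW + (1-p)\mu \le \alpha W$ by \eqref{eq:H1} and $W \ge u$.
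\end{proof}

\begin{theorem}[Local hedging against the surrogate cost]\label{thm:local}
Use any hedging probabilities that are local $\alpha$-approximations for their items. If $\E[C^\pi] \le \beta\,\E[Z^{\OI}]$ for all price distributions and inspection costs, then
\[
\E\bigl[C^{\LH[\pi]}\bigr] \le \beta\,\E[Z^{\LH}] \le \alpha\beta\,\E[Z^{\NI}] \le \alpha\beta\,\bar C^{\NI}.
\]
For single-item selection with Weitzman's policy,
$\E[C^{\LH[\pi]}] = \E[\min_n W^{\LH}_n] \le \alpha\,\bar C^{\NI}$.
\end{theorem}

\begin{proof}
The first inequality is the hypothesis on $\pi$, applied to the committed instance. For Weitzman's policy it is an equality with $\beta = 1$, by Proposition~\ref{prop:W}. The last inequality is Theorem~\ref{thm:lower}.

For the middle one we follow \citet{SD}. Split the feasible sets according to whether they contain $n$. This shows that either $Z(w)$ does not depend on $w_n$, or $Z(w) = Q + \min\{w_n, r\}$, where $Q \in \mathbb R$ and $r \in (-\infty,\infty]$ depend only on the other coordinates. The items are independent, and \eqref{eq:LA} extends to $r = \infty$ by monotone convergence. Conditioning on the other coordinates, we see that replacing $W^{\LH}_n$ by $\alpha W^{\NI}_n$ cannot decrease the expectation of $Z$. Doing this for $n = 1,\dots,N$ and using $h \le \alpha h$ gives
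\[
\E[Z^{\LH}] \le \E\bigl[Z(\alpha W^{\NI}_1,\dots,\alpha W^{\NI}_N)\bigr] \le \alpha\,\E[Z^{\NI}]. \qedhere
\]
\end{proof}

Theorems~\ref{thm:lower}, \ref{thm:exists}, and~\ref{thm:local} together contain all five theorems of \citet{SD}.

\section{Conclusion and Discussion}\label{sec:conclusion}

Local hedging works because a DM who has committed to labels can imitate any policy while overpaying, item by item, by a factor of at most $\frac43$. As \eqref{eq:itemwise} shows, each item is charged only its own factor $\alpha_n$, and the terminal cost is not inflated at all. We close with one consequence of the argument and a note on its scope.

\subsection{Correlated labels}

The proof of Theorem~\ref{thm:main} uses only the marginal probabilities $\mathbf P[n \in L] = p_n$, so the coins need not be independent of each other. For example, draw one uniform $U \in [0,1)$ and let $L = \{n : p_n > U\}$. This set takes at most $N+1$ values, and by \eqref{eq:main} one of them satisfies $\bar C^{\OI}_L \le \alpha_{\max}\bar C^{\NI}$. Thus, under any constraints, sorting the items by hedging probability gives a list of at most $N+1$ deterministic labelings, one of which is within a factor $\frac43$ of optimal.

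\subsection{Scope of the argument}

The simulation uses the explicit probabilities \eqref{eq:HP}. For other local approximations, we prove the original statement (Theorem~\ref{thm:local}), which keeps the surrogate-cost hypothesis on $\pi$. The constant $\frac43$ rests on $c \le u$, and hence on nonnegative prices, so we make no claim about reward maximization.

\appendix

\section{Deferred proof}\label{app:proofs}

\begin{proof}[Proof of Proposition~\ref{prop:W}]
The argument is that of \citet{KWW}. Give item $n$ the index $u_n$ before it is inspected and $W_n$ afterwards. At each step, Weitzman's policy takes an item of least index, breaking ties in favor of inspected items. It selects that item if it has been inspected, and inspects it otherwise. No index ever exceeds the item's $W_n$, so the selected item minimizes $W_n$.

If an inspection finds $X_n < u_n$, the index of $n$ does not change, so $n$ is selected at the next step. Hence $\Ins_n(u_n - X_n)^+ = \Sel_n(u_n - X_n)^+$, and the proof of Lemma~\ref{lem:item} gives $k_n = \E[\Sel_n W_n]$. The expected cost is therefore $\E[\min_n W_n]$. By Lemma~\ref{lem:item}, every obligatory inspection policy costs at least $\E[\sum_n \Sel_n W_n] \ge \E[\min_n W_n]$.
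\end{proof}

\end{document}
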